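\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amscd,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\newcommand{\Zp}{{\mathbb{Z}_p}}
\newcommand{\Qp}{{\mathbb{Q}_p}}
\newcommand{\Cp}{{\mathbb{C}_p}}
\newcommand{\NN}{\mathbb{N}_0}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\hT}{\widehat{T}}

\title{$p$-adic Fourier theory from the exponential series}
\author{Claude}
\date{Autonomous unpublished manuscript}

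\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Kings and Sprang which identifies distributions with a differential condition with the functions on a character variety. In suitable bases the Fourier transform is diagonal, and its entries are the coefficients of the exponential series. Amice's theorem is not used, but comes out as a special case.
\end{abstract}

\maketitle

\section*{Introduction}

By a theorem of Amice \cite{Am64,Am78}, a locally analytic distribution on $\Zp$ is the same thing as a rigid analytic function on the open unit disc. Schneider and Teitelbaum \cite{ST} found the analogue for locally $L$-analytic distributions on the integers of a finite extension $L$ of $\Qp$. There the disc is replaced by a variety of characters, which over $\Cp$ becomes the generic fiber of a Lubin--Tate group.

Kings and Sprang \cite{KS24} start from any finite free $\Zp$-module $T$ and any subspace $W\subseteq\Hom_{\Zp}(T,L)$, and consider the locally analytic functions whose differential lies in $W$. Their main theorem \cite[Theorem 3.7]{KS24} says that the Fourier transform
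\[
F_W\colon D_W(T,K)\longrightarrow \cO(\hT_W/K),
\]
from the dual of this function space to the functions on the corresponding character variety, is an isomorphism of Fr\'echet algebras. They also identify $\hT_W/\Cp$ with the generic fiber of the $p$-divisible group attached to $(W,T)$ \cite[Theorem 5.1]{KS24}. Graham, van Hoften and Howe \cite{GHH} obtained the Fourier isomorphism independently, and in families. The proofs in \cite{KS24}, in its successor \cite{KS26} and in \cite{GHH} all follow the plan of \cite{ST}: quote Amice's theorem for $T$, then pass to a quotient on both sides. In \cite{KS24} the second step rests on the extension of linear forms from a closed subspace, a uniqueness theorem for distributions, the rigid analytic Nullstellensatz, and the vanishing of coherent cohomology on Stein spaces.

The purpose of this note is to prove the isomorphism without any of these inputs, Amice's theorem included. We exhaust $\hT_W$ by affinoids $X_n$ which arise from a closed polydisc by extracting $p^n$-th roots. Both $\cO(X_n)$ and the space of functions with differential in $W$ which are analytic on the cosets of $p^nT$ have a basis of monomials, and the two bases have the same index set. In these bases the Fourier transform is diagonal with entries $p^{2|k|}/k!$. To invert it one only needs to know that $k!$ is an integer. The argument works over every complete extension $K$ of $\Qp$, and it gives explicit norm bounds and an inversion formula.

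The same affinoids give the uniformization of $\hT_W$ in a few lines, so we include it. We do not reprove the classification of Scholze and Weinstein \cite{SW}. It is needed to speak of the $p$-divisible group attached to a given pair $(W,T)$, and it is used for nothing else.

Several ideas are borrowed. The exhaustion by inverse images of a small ball under multiplication by $p^n$ comes from \cite[\S3]{ST} and from Fargues \cite{Fa}, and the uniformization argument is essentially theirs. The duality between germs and entire functions given by the exponential is classical; see \cite[\S4.3]{RC} for a recent $p$-adic form. Closest to our approach are Bannai and Kobayashi \cite{BK}, who construct the Schneider--Teitelbaum isomorphism explicitly through estimates on the Lubin--Tate group, and Colmez and Wang \cite{CW}, who prove Amice's theorem for $\Zp$ by duality. What we add is the observation that on the affinoids $X_n$ the transform is diagonal for every $W$, so that the general case is no harder than that of $\Zp$.

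\section{Functions with differential conditions in coordinates}

Let $\Qp\subseteq L\subseteq K$ be complete non-archimedean fields, $T$ a free $\Zp$-module of rank $d$, and $W\subseteq\Hom_{\Zp}(T,L)$ a subspace of dimension $r$. All objects over $K$ considered below depend only on $W\otimes_LK$, so we assume $L=K$.

Identify $T$ with $\Zp^d$ and write a basis of $W$ as the rows of an $r\times d$ matrix. Reorder the coordinates of $T$ so that the leftmost $r\times r$ minor has maximal absolute value, and multiply by the inverse of that block. By Cramer's rule we get a basis $w=(w_1,\dots,w_r)$ of $W$ of the form
\[
w_j(x)=x_j+\sum_{i>r}b_{ji}x_i,\qquad |b_{ji}|\le1 .
\]
Thus $\xi\in K^d=\Hom_{\Zp}(T,K)$ lies in $W$ if and only if
\begin{equation}\label{eq:W}
\xi_i=\sum_{j\le r}b_{ji}\xi_j\qquad\text{for all } i>r .
\end{equation}
For $n\ge0$ put $R_n:=\{0,\dots,p^n-1\}^d$, a set of representatives for $T/p^nT$. We use multi-index notation, so $|k|=\sum_j k_j$ and $k!=\prod_j k_j!$ for $k\in\NN^r$.

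\begin{definition}
Let $C_n$ be the Banach space of functions $h\colon T\to K$ such that, for each $a\in R_n$, the function $y\mapsto h(a+p^ny)$ is given by an element of the Tate algebra $K\langle y_1,\dots,y_d\rangle$. These elements are unique, and $\|h\|_n$ is the maximum of their Gauss norms. The space of locally analytic functions is $C^{\an}(T,K)=\varinjlim C_n$. We put
\[
C^{\an}_W(T,K):=\{h\in C^{\an}(T,K)\mid dh\in C^{\an}(T,K)\otimes_KW\}
\]
and $C_{W,n}:=C_n\cap C^{\an}_W(T,K)$.
\end{definition}

For $a\in R_n$ and $k\in\NN^r$, let $e_{a,k}$ be the function which vanishes outside $a+p^nT$ and satisfies
\[
e_{a,k}(a+p^ny)=w(y)^k\qquad(y\in T).
\]
The level $n$ will be clear from the context. A family in a Banach space is an \emph{orthonormal basis} if every vector has a unique expansion in it with coefficients tending to zero, and its norm is the largest absolute value of a coefficient.

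\begin{lemma}\label{lem:functions}
The $e_{a,k}$ form an orthonormal basis of $C_{W,n}$. If $m\le n$ and $h\in C_{W,m}$, then the expansion $h=\sum h_{a,k}e_{a,k}$ of level $n$ satisfies
\[
|h_{a,k}|\le|p|^{(n-m)|k|}\,\|h\|_m .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:W}, the condition on $dh$ says that $h$ is killed by the operators $\partial_i-\sum_{j\le r}b_{ji}\partial_j$ for $i>r$. The change of variables from $y$ to $(w_1(y),\dots,w_r(y),y_{r+1},\dots,y_d)$ lies in $\mathrm{GL}_d(\cO_K)$, so it preserves the Tate algebra and its norm. In the new variables our operators are the last $d-r$ partial derivatives. Their common kernel is $K\langle w_1(y),\dots,w_r(y)\rangle$, which proves the first claim.

For the second, write $a=a'+p^mu$ with $a'\in R_m$ and $u\in T$. By the first claim at level $m$, there is a restricted power series $P$ in $r$ variables, of Gauss norm at most $\|h\|_m$, with
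\[
h(a+p^ny)=P\bigl(w(u)+p^{n-m}w(y)\bigr).
\]
Translation by $w(u)\in\cO_K^r$ preserves the Gauss norm, and the bound follows.
\end{proof}

\begin{example}\label{ex:ST}
For $r=d$ we have $C^{\an}_W(T,K)=C^{\an}(T,K)$, and for $r=0$ we get the locally constant functions. If $E\subseteq K$ is finite over $\Qp$, $T=\cO_E$, and $W$ is spanned by the inclusion $\cO_E\to K$, then the lemma shows that $C^{\an}_W(T,K)$ is the space of locally $E$-analytic functions.
\end{example}

\section{Character varieties as covers of polydiscs}

Let $\hT$ be the open polydisc $\{|z_i-1|<1,\ 1\le i\le d\}$ over $K$, a rigid analytic group under multiplication. For $x\in T$ the binomial series defines a function $z^x=\prod_i z_i^{x_i}\in\cO(\hT)$, which depends continuously on $x$. A point $z$ of $\hT$ corresponds to the character $x\mapsto z^x$, whose differential is $z^x\log z$, where $\log z:=(\log z_1,\dots,\log z_d)$.

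\begin{definition}[{\cite[\S2]{KS24}}]
The \emph{character variety} $\hT_W$ is the fiber product of the map $\log\colon\hT\to\mathbb{A}^d$ and the inclusion of the linear subspace $W$. In other words, it is the closed subspace of $\hT$ defined by the equations \eqref{eq:W} for $\xi=\log z$.
\end{definition}

Fix an integer $c\ge2$; until Section \ref{sec:unif} one may take $c=2$. Put $q:=p^c$ and $\gamma_k:=q^{|k|}/k!$. As $0\le v_p(k!)\le|k|$, we have
\begin{equation}\label{eq:gamma}
|q|^{|k|}\le|\gamma_k|\le|p|^{|k|}.
\end{equation}
Consider the subspaces
\[
U_n:=\{z\in\hT: |z_i^{p^n}-1|\le|q|\text{ for all }i\},\qquad X_n:=\hT_W\cap U_n .
\]
The inequality $|z_i^p-1|\le|z_i-1|\max(|p|,|z_i-1|)$ shows that the $U_n$ increase, and that every closed polydisc of radius less than $1$ around $(1,\dots,1)$ lies in one of them. So the $X_n$ form an admissible covering of $\hT_W$. They are affinoid by the next lemma, and $\cO(\hT_W)=\varprojlim\cO(X_n)$ as a Fr\'echet algebra. At level $n$ we use the functions
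\[
s_i:=p^nq^{-1}\log z_i\quad(1\le i\le d),\qquad s:=(s_1,\dots,s_r).
\]

\begin{lemma}\label{lem:variety}
On $X_n$ one has $s_i=\sum_{j\le r}b_{ji}s_j$ for $i>r$, and
\begin{equation}\label{eq:kummer}
\cO(X_n)=K\langle s_1,\dots,s_r\rangle[z_1,\dots,z_d]\big/\bigl(z_i^{p^n}-\exp(qs_i)\bigr)_{1\le i\le d}.
\end{equation}
In particular, the monomials $z^as^k$ with $a\in R_n$ and $k\in\NN^r$ are an orthonormal basis for a norm $\|\cdot\|_n$ which defines the topology of $\cO(X_n)$.
\end{lemma}

\begin{proof}
Since $|z_i^{p^n}-1|<1$ forces $|z_i-1|<1$, the space $U_n$ is the inverse image of $U_0$ under the finite map $z\mapsto z^{p^n}$ of affine $d$-space. As $|q|<|p|^{1/(p-1)}$, the map $\exp(q\,\cdot\,)$ identifies the closed unit polydisc with $U_0$, with inverse $q^{-1}\log$. Hence
\[
\cO(U_n)=K\langle s_1,\dots,s_d\rangle[z_1,\dots,z_d]\big/\bigl(z_i^{p^n}-\exp(qs_i)\bigr)_{1\le i\le d}.
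\]
The equations of $\hT_W$ read $s_i=\sum_{j\le r}b_{ji}s_j$ for $i>r$. Because $|b_{ji}|\le1$, they simply eliminate $s_{r+1},\dots,s_d$. This gives \eqref{eq:kummer}, which is a free $K\langle s\rangle$-module with basis $(z^a)_{a\in R_n}$.
\end{proof}

We can now expand the universal character. For $a\in R_n$ and $y\in T$ we have in $\cO(X_n)$
\begin{equation}\label{eq:key}
z^{a+p^ny}=z^a\exp\Bigl(q\sum_{i\le d}y_is_i\Bigr)=z^a\exp\Bigl(q\sum_{j\le r}w_j(y)s_j\Bigr)=\sum_{k\in\NN^r}\gamma_k\,w(y)^k\,z^as^k .
\end{equation}
The first equality holds for $y\in\NN^d$ by \eqref{eq:kummer}, and for all $y$ by continuity.

To a continuous linear form $\ell\in\cO(X_n)'$ we attach the function
\[
\widehat{\ell}\colon T\to K,\qquad \widehat{\ell}(x):=\ell(z^x).
\]
Composing $\ell$ with restriction gives a form on $\cO(X_{n'})$ for each $n'\ge n$, and this does not change $\widehat{\ell}$. We refer to this as \emph{raising the level}.

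\begin{proposition}\label{prop:dual}
\leavevmode
\begin{enumerate}
\item The map $\ell\mapsto\widehat{\ell}$ is an injection $\cO(X_n)'\to C_{W,n}$, given by
\begin{equation}\label{eq:hat}
\widehat{\ell}=\sum_{a,k}\gamma_k\,\ell(z^as^k)\,e_{a,k}.
\end{equation}
\item Every $h\in C_{W,m}$ equals $\widehat{\ell}$ for some $\ell\in\cO(X_{m+c})'$ of norm at most $\|h\|_m$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:variety}, to give $\ell$ is to give the bounded family $(\ell(z^as^k))_{a,k}$. Applying $\ell$ to \eqref{eq:key} yields \eqref{eq:hat}. The series converges in $C_{W,n}$ because $\gamma_k\to0$, and it determines $\ell$ because $\gamma_k\neq0$.

For (2), expand $h$ at level $n=m+c$. Lemma \ref{lem:functions} and \eqref{eq:gamma} give
\[
|h_{a,k}|\le|q|^{|k|}\,\|h\|_m\le|\gamma_k|\,\|h\|_m .
\]
So we may take $\ell(z^as^k):=h_{a,k}/\gamma_k$.
\end{proof}

\section{The Fourier transform and its inverse}

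\begin{definition}\label{def:D}
Let $D_W(T,K)$ be the strong dual of the locally convex inductive limit $C^{\an}_W(T,K)=\varinjlim C_{W,n}$. For $r=d$ we write $D(T,K)$. Convolution is given by $(\lambda*\mu)(h)=\lambda\bigl(x\mapsto\mu(h(x+\cdot\,))\bigr)$.
\end{definition}

That convolution is well defined will come out of the proof below. One could also give $C^{\an}_W(T,K)$ the topology induced from $C^{\an}(T,K)$; Corollary \ref{cor:ext} shows that the strong dual is the same.

A linear form $\lambda$ lies in $D_W(T,K)$ if and only if its operator norm $\|\lambda\|_n$ on $C_{W,n}$ is finite for all $n$. These seminorms make $D_W(T,K)=\varprojlim C_{W,n}'$ a Fr\'echet space, and they define the strong topology. Indeed, the unit ball of $C_{W,n}$ is bounded. Conversely, if $S$ is a bounded set, then $\lambda\mapsto\sup_{h\in S}|\lambda(h)|$ is an everywhere finite supremum of continuous seminorms on this Fr\'echet space, so it is continuous by Baire's theorem.

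For $\lambda\in D_W(T,K)$ we integrate \eqref{eq:key} term by term, that is, we put
\begin{equation}\label{eq:F}
F_n\lambda:=\sum_{a,k}\gamma_k\,\lambda(e_{a,k})\,z^as^k\in\cO(X_n).
\end{equation}
By \eqref{eq:gamma} the series converges and $\|F_n\lambda\|_n\le\|\lambda\|_n$. Comparing with \eqref{eq:hat}, we find
\begin{equation}\label{eq:adj}
\ell(F_n\lambda)=\lambda(\widehat{\ell}\,)\qquad\text{for all }\ell\in\cO(X_n)' .
\end{equation}
This identity characterizes $F_n\lambda$, since the coefficients of the $z^as^k$ are continuous linear forms. Raising the level in \eqref{eq:adj} therefore shows $(F_{n+1}\lambda)|_{X_n}=F_n\lambda$, and the $F_n\lambda$ glue to a function $F_W\lambda\in\cO(\hT_W)$.

Let $\chi$ be a point of $X_n$ with values in a complete extension $K'$ of $K$. By \eqref{eq:key}, the corresponding character is $\sum\gamma_k\,(z^as^k)(\chi)\,e_{a,k}\in C_{W,n}\widehat{\otimes}_KK'$. Hence \eqref{eq:F} gives
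\[
(F_W\lambda)(\chi)=\lambda(\chi),
\]
where $\lambda$ is extended $K'$-linearly and continuously. So $F_W$ is the Fourier transform of \cite{KS24}. For $r=d$ we call it $F$.

\begin{theorem}[{\cite[Theorem 3.7]{KS24}}]\label{thm:main}
The map $F_W\colon D_W(T,K)\to\cO(\hT_W)$ is an isomorphism of Fr\'echet algebras, and the diagram
\[
\begin{CD}
D(T,K) @>{F}>> \cO(\hT)\\
@VVV @VVV\\
D_W(T,K) @>{F_W}>> \cO(\hT_W),
\end{CD}
\]
in which the vertical maps are the restrictions, commutes. Moreover, for all $n\ge0$,
\[
\|F_W\lambda\|_n\le\|\lambda\|_n\le\|F_W\lambda\|_{n+c}.
\]
\end{theorem}

\begin{proof}
For $f\in\cO(\hT_W)$ and $\ell\in\cO(X_n)'$ we write $\ell(f)$ for $\ell(f|_{X_n})$. Define a linear form $\mu_f$ on $C^{\an}_W(T,K)$ by
\[
\mu_f(\widehat{\ell}\,):=\ell(f).
\]
This makes sense by Proposition \ref{prop:dual}: every function in $C^{\an}_W(T,K)$ is of the form $\widehat{\ell}$, and two choices of $\ell$ agree once they are raised to a common level. Part (2) of that proposition also gives $\|\mu_f\|_n\le\|f\|_{n+c}$, so $\mu_f\in D_W(T,K)$. By \eqref{eq:adj} we have, for all $\ell$,
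\[
\mu_{F_W\lambda}(\widehat{\ell}\,)=\ell(F_W\lambda)=\lambda(\widehat{\ell}\,)
\qquad\text{and}\qquad
\ell(F_W\mu_f)=\mu_f(\widehat{\ell}\,)=\ell(f).
\]
Thus $f\mapsto\mu_f$ is inverse to $F_W$. The two norm bounds follow, and they show that $F_W$ is a topological isomorphism.

For the product, let $f,g\in\cO(\hT_W)$ and $h=\widehat{\ell}$. The translate $h(x+\cdot\,)$ is the function attached to the form $\ell(z^x\,\cdot\,)$, so $\mu_g(h(x+\cdot\,))=\ell(z^xg)$. As a function of $x$, this is the function attached to the form $\ell(\,\cdot\,g)$. Applying $\mu_f$ to it gives $\ell(fg)$. Hence $\mu_f*\mu_g=\mu_{fg}$.

Finally, let $\lambda\in D(T,K)$ and $\ell\in\cO(X_n)'$. Composing $\ell$ with $\cO(U_n)\to\cO(X_n)$ does not change $\widehat{\ell}$. So \eqref{eq:adj} for $r=d$ gives $\ell\bigl((F\lambda)|_{X_n}\bigr)=\lambda(\widehat{\ell}\,)$. This is the identity which characterizes the transform of the restriction of $\lambda$, so the diagram commutes.
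\end{proof}

\begin{corollary}[Amice, Schneider--Teitelbaum]
The Fourier transform identifies $D(T,K)$ with the functions on the open unit polydisc $\hT$. For $E\subseteq K$ finite over $\Qp$, it identifies the locally $E$-analytic distributions on $\cO_E$ with the functions on the variety of locally $E$-analytic characters.
\end{corollary}

\begin{proof}
These are the first and the last case of Example \ref{ex:ST}.
\end{proof}

The extension of distributions, which is an input in \cite{KS24}, is now a consequence.

\begin{corollary}\label{cor:ext}
The vertical maps in Theorem \ref{thm:main} are surjective. The space $D_W(T,K)$ is also the strong dual of $C^{\an}_W(T,K)$ for the topology induced from $C^{\an}(T,K)$.
\end{corollary}

\begin{proof}
We use the usual Mittag-Leffler argument. Let $I\subseteq\cO(\hT)$ be the ideal generated by the equations of $\hT_W$, so that $\cO(X_n)=\cO(U_n)/I\cO(U_n)$. The basis of $\cO(U_n)$ given by Lemma \ref{lem:variety} for $r=d$ consists of global functions. Hence $\cO(\hT)$ is dense in $\cO(U_n)$, and $I$ is dense in $I\cO(U_n)$. Given $f\in\cO(\hT_W)$, choose lifts $g_n\in\cO(U_n)$ of $f|_{X_n}$. Then $g_{n+1}-g_n\in I\cO(U_n)$. Changing $g_1,g_2,\dots$ successively by elements of $I$, we arrange that $g_{n+1}-g_n$ has norm at most $p^{-n}$ on each of $U_0,\dots,U_n$. Then $\lim g_n$ is a function on $\hT$ which extends $f$.

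By the theorem, every $\lambda\in D_W(T,K)$ therefore extends to an element of $D(T,K)$, and so is continuous for the induced topology. That topology is coarser than the inductive limit topology, so the two have the same continuous linear forms. The argument after Definition \ref{def:D} now applies to it unchanged, and shows that its strong dual topology is given by the seminorms $\|\cdot\|_n$.
\end{proof}

\begin{remark}
The inverse transform is explicit. By Lemma \ref{lem:variety}, there are unique power series $f_a$ with $f|_{X_n}=\sum_{a\in R_n}z^af_a(\log z_1,\dots,\log z_r)$. Let $n\ge c$ and $h\in C_{W,n-c}$. Inserting $h_{a,k}=p^{n|k|}(\partial^kh)(a)/k!$ into the proof of Proposition \ref{prop:dual} gives
\[
\mu_f(h)=\sum_{a\in R_n}\bigl(f_a(\partial_1,\dots,\partial_r)h\bigr)(a).
\]
\end{remark}

\section{Uniformization by $p$-divisible groups}\label{sec:unif}

Let now $K=\Cp$. Let $G$ be a $p$-divisible group over $\cO_{\Cp}$, with rigid generic fiber $H:=G^{\rig}_\eta$, and let $T:=T_p(G^\vee)=\Hom(G,\mu_{p^\infty})$. Each element of $T$ gives a homomorphism from $H$ to the multiplicative disc $\{|z-1|<1\}$. Together they define a homomorphism
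\[
\alpha\colon H\longrightarrow\hT .
\]
Its derivative $d\alpha\colon\Lie G\otimes\Cp\to\Hom_{\Zp}(T,\Cp)$ is the first map of the Hodge--Tate sequence. We say that $G$ is \emph{attached to} $(W,T)$ if $d\alpha$ is an isomorphism onto $W$.

The group $G$ is the product of an \'etale group and a formal Lie group, so $H$ is the product of a discrete $p$-power torsion group and an open unit polydisc with an integral group law. We use the following standard facts; see \cite[\S2]{Ta} and \cite[Chapter II]{Me}.
\begin{enumerate}
\item[(a)] The map $[p^n]\colon H\to H$ is a torsor under the finite group $G[p^n](\Cp)$. By Cartier duality, $\alpha$ maps this group isomorphically onto $\Hom(T,\mu_{p^n})$.
\item[(b)] The exponential $\exp_G$ of the formal group identifies every sufficiently small ball $B$ around $0$ in $\Lie G\otimes\Cp$ with an open subgroup of $H$.
\item[(c)] The subgroups $[p^n]^{-1}(\exp_GB)$ form an increasing admissible covering of $H$. Indeed, on the polydisc one has $|[p](u)|\le|u|\max(|p|,|u|)$.
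\end{enumerate}

\begin{theorem}\label{thm:unif}
If $G$ is attached to $(W,T)$, then $\alpha$ induces an isomorphism of rigid analytic groups $G^{\rig}_\eta\xrightarrow{\sim}\hT_W$.
\end{theorem}

\begin{proof}
Identify $\Lie G\otimes\Cp$ with $W$ through $d\alpha$. Choose $c$ so large that (b) holds for the affinoid ball $B:=\{\xi\in W:|\xi_i|\le|q|\text{ for all }i\}$, and put $H_n:=[p^n]^{-1}(\exp_GB)$. A homomorphism $B\to\mathbb{G}_m$ has constant logarithmic derivative, so it is the exponential of its derivative at $0$. Hence $\alpha\circ\exp_G$ is the coordinatewise exponential $\exp\colon B\to\hT$. Now
\[
H_n=B\times_{\exp_G,\,H,\,[p^n]}H\qquad\text{and}\qquad X_n=B\times_{\exp,\,\hT,\,[p^n]}\hT,
\]
the second equality being \eqref{eq:kummer} with $\xi_i=qs_i$. So $\alpha$ restricts to a morphism $H_n\to X_n$ over $B$. By (a) it is an equivariant morphism between torsors over $B$ under the same finite group, and hence an isomorphism. The $H_n$ and the $X_n$ form increasing admissible coverings of $H$ and $\hT_W$, which finishes the proof.
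\end{proof}

Scholze and Weinstein \cite[Theorem 5.2.1]{SW} show that for every finite free $\Zp$-module $T$ and every subspace $W\subseteq\Hom_{\Zp}(T,\Cp)$ there is a $p$-divisible group over $\cO_{\Cp}$ attached to $(W,T)$, unique up to isomorphism. This is the group $G_{(W,T)}$ of \cite{KS24}.

\begin{corollary}[{cf.\ \cite[Theorem 5.1]{KS24}}]
Let $L\subseteq\Cp$ be complete, $W\subseteq\Hom_{\Zp}(T,L)$ a subspace, and $G=G_{(W\otimes_L\Cp,T)}$. Then
\[
G^{\rig}_\eta\cong\hT_W/\Cp\qquad\text{and}\qquad D_W(T,\Cp)\cong\cO(G^{\rig}_\eta).
\]
\end{corollary}

\begin{proof}
Apply Theorems \ref{thm:unif} and \ref{thm:main} to $W\otimes_L\Cp$.
\end{proof}

\end{document}
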